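\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Tc}{\mathcal{T}^{\textup{comb}}_{\Sigma}}
\newcommand{\oK}{\omega_{\textup{K}}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{A\arabic{theoremA}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\title{\textsc{On the combinatorial Wolpert formula: a proof by cancellation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

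\begin{abstract}
Andersen, Borot, Charbonnier, Giacchetto, Lewa\'nski and Wheeler proved that combinatorial lengths and twists identify the Teichm\"uller space of metric ribbon graphs with an open set of full measure in $(\RR_+\times\RR)^{3g-3+n}$, and that Kontsevich's form becomes $\sum_i \dd\ell_i\wedge\dd\tau_i$. We give a short, self-contained proof. The formula follows from the fact that $\sum_{j<k}\dd u_j\wedge\dd u_k$ changes sign when the word $u$ is read backwards. The argument uses neither the twist flow nor cohomology nor hyperbolic geometry, and it treats cells of every codimension alike. The statements about the image follow from one criterion: glued pairs of pants define a ribbon graph exactly when the saddle connections form a forest.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $n\geq 1$ boundary components and $2g-2+n>0$, and put $d=3g-3+n$. The combinatorial Teichm\"uller space $\Tc(L)$ parametrises the marked metric ribbon graphs on $\Sigma$ with perimeters $L\in\RR_+^n$. Each of its cells carries the $2$-form $\oK$ of Kontsevich \cite{Kon92}, whose volumes on moduli space encode the intersection numbers of $\psi$-classes.

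The theory developed in \cite{ABCGLW} rests on two results: a seamed pants decomposition gives coordinates $(\ell,\tau)$ on $\Tc(L)$ whose range has full measure, and these coordinates are Darboux for $\oK$. They allow Mirzakhani's method of integration to be applied to ribbon graphs, which leads to the Witten--Kontsevich recursion and to the other volume computations of that paper. Our purpose is to give a simpler proof of these two results.

\subsection{Context: proofs of Wolpert's formula}

The proof of the Darboux property in \cite[Section~3.2]{ABCGLW} is modelled on Wolpert's proof for hyperbolic surfaces \cite{Wol85}. One expresses the twist vector field of a curve in edge lengths and contracts it with $\oK$, to show that it is Hamiltonian. This extends a computation of \cite{BCSW12}. One then removes the terms $\dd\ell_i\wedge\dd\ell_j$ by means of an orientation-reversing mapping class, and finally passes from trivalent graphs to the other cells.

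There are other descriptions of $\oK$. It is a limit of the Weil--Petersson form \cite{Mon09,Do10}. It is also an intersection pairing in cohomology, which is how Barazer \cite{Bar21} studies twisting and cutting on the strata of ribbon graphs. Neither description is needed below.

In the hyperbolic setting, Kawazumi \cite{Kaw24} proves Wolpert's formula by localising Goldman's cup product near the pants curves, and Ablondi \cite{Abl26} proves it using de~Rham cohomology and the reflection of each pair of pants. Our proof shares with theirs the principle that pairs of pants contribute nothing. For ribbon graphs, this principle can be checked directly on Kontsevich's definition.

Several ingredients are borrowed. The form that we attach to a circle is, up to normalisation, the one used on the bundle of boundary base points in \cite{BCSW12} and \cite[Section~6]{CMS11}. The two rules \eqref{eq:rules} for words are Chen's rules for the signed area of a path \cite{Che57}. The cancellation was suggested by the additivity of the Sah--Arnoux--Fathi invariant of interval exchanges \cite{Arn81}. The coordinates are a version of those of Dehn and Thurston \cite{FLP12,Pen05}, and a related normalisation of the twist is used for skein algebras in \cite{BKL23}. The idea that a saddle connection forces a rational relation on the twists comes from \cite[Section~2.4]{ABCGLW}.

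\subsection{Summary of results}

Fix a seamed pants decomposition of $\Sigma$ and $L\in\RR_+^n$, and let
\[
\Phi=(\ell,\tau)\colon\Tc(L)\longrightarrow\RR_+^d\times\RR^d
\]
be the associated combinatorial Fenchel--Nielsen coordinates (Definition~\ref{def:FN}). The following are the theorems of \cite[Sections~2.5 and~3.2]{ABCGLW}.

\begin{theoremA}\label{thm:A1}
The map $\Phi$ is a homeomorphism onto an open dense subset whose complement has measure zero. If $(\ell,\tau)$ lies in the image and a single twist $\tau_i$ is varied, the resulting point lies in the image for all but countably many values of $\tau_i$.
\end{theoremA}

\begin{theoremA}\label{thm:A2}
On every cell of $\Tc(L)$,
\[
\oK=\sum_{i=1}^{d}\dd\ell_i\wedge\dd\tau_i .
\]
\end{theoremA}

To prove Theorem~\ref{thm:A2}, we attach a $2$-form $\Omega_C$ to each boundary circle $C$ of each pair of pants and add these forms in two ways. The three circles of a pair of pants give $0$. The two sides of the $i$-th pants curve give $-2\,\dd\ell_i\wedge\dd\tau_i$, and the circles of $\de\Sigma$ give $2\oK$. This computation is the main simplification. It occupies Section~\ref{sec:form}, which can be read immediately after Section~\ref{sec:cut}.

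For Theorem~\ref{thm:A1} we keep the strategy of \cite{ABCGLW}, which is to invert $\Phi$ by gluing. We glue along all the curves at once and follow the leaves that start on $\de\Sigma$. This avoids Whitehead moves, the case analysis of the return map, and the simplicial argument for openness.

\paragraph{Prerequisites.}
We use the following facts of surface topology. Homotopic essential simple arcs are isotopic, and a null-homotopic simple closed curve bounds a disc \cite{Eps66}. A pair of pants $P$ contains exactly six isotopy classes of essential simple arcs, one class $\alpha_{jk}=\alpha_{kj}$ joining $\de_jP$ to $\de_kP$ for each $j\leq k$ \cite[Expos\'e~2]{FLP12}. Endpoints of arcs are always free to slide along the boundary.

\paragraph{Orientations.}
Every circle is oriented as the boundary of the surface or pair of pants under consideration. We use this orientation both to read the faces in the definition of $\oK$ and to measure twists. Using the opposite one for both purposes changes the signs of $\oK$ and of the $\tau_i$, and preserves the theorems. This opposite convention is the one to take when faces are read as in \cite{ABCGLW}.

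\section{Coordinates on the combinatorial Teichm\"uller space}

We define lengths and twists in the language of arcs, construct the inverse map, and prove Theorem~\ref{thm:A1}.

\subsection{Arcs and bands}

A \emph{weighted arc system} is a finite sum $\sum_\alpha w_\alpha\alpha$ of distinct isotopy classes of disjoint essential simple arcs, with weights $w_\alpha>0$. It \emph{fills} if the arcs cut the surface into discs. The length of a boundary component is the total weight of the ends of arcs on it.

Replacing each edge of a marked metric ribbon graph by its dual arc, weighted by the length of the edge, identifies $\Tc(L)$ with the set of filling systems with boundary lengths $L$. The topology is by definition that of the distance $\sum_\alpha|w_\alpha-w'_\alpha|$; see \cite[Appendix~A]{ABCGLW}. A \emph{cell} consists of the systems with a given set of arcs. A small neighbourhood of $\GG$ meets only the finitely many cells whose arcs include those of $\GG$.

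We represent a weighted arc system by disjoint open \emph{bands}. A band is a rectangle foliated by parallel arcs, its \emph{leaves}, with a transverse Lebesgue measure whose total mass is its \emph{width}. We allow several bands in the same class $\alpha$, and then $w_\alpha$ is the sum of their widths.

\subsection{Pairs of pants}\label{sec:pants}

\begin{lem}\label{lem:pants}
For each $\lambda\in\RR_+^3$ there is a unique weighted arc system $\sum w_{jk}\alpha_{jk}$ on $P$ with boundary lengths $\lambda$, and it fills. The weights $w_{jk}\geq0$ are continuous piecewise linear functions of $\lambda$ with rational coefficients.
\end{lem}

\begin{proof}
The arc $\alpha_{11}$ separates $\de_2P$ from $\de_3P$ and meets $\alpha_{22}$, $\alpha_{23}$ and $\alpha_{33}$. So if $w_{11}>0$, then
\[
w_{12}=\lambda_2,\qquad w_{13}=\lambda_3,\qquad 2w_{11}=\lambda_1-\lambda_2-\lambda_3,
\]
and the other weights vanish. The cases $w_{22}>0$ and $w_{33}>0$ are symmetric. If all $w_{jj}$ vanish, then $2w_{12}=\lambda_1+\lambda_2-\lambda_3$, and symmetrically. These four cases occur according to which triangle inequality fails, if any, and the formulae agree on the walls. At least two of $\alpha_{12},\alpha_{13},\alpha_{23}$ are always present, and they cut $P$ into a disc.
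\end{proof}

Let $\widetilde C$ be a boundary line of the universal cover $\widetilde P$ lying over $\de_1P$. The lifts of the disjoint arcs $\alpha_{12},\alpha_{11},\alpha_{13}$ leave $\widetilde C$ in the periodic order
\begin{equation}\label{eq:order}
\ldots,\ \alpha_{12},\ \alpha_{11},\ \alpha_{13},\ \alpha_{11},\ \alpha_{12},\ \ldots
\end{equation}
and end on pairwise distinct lines. Since $\widetilde P$ is simply connected, any disjoint arcs from $\widetilde C$ to these lines leave $\widetilde C$ in the same order.

Choose as \emph{reference} a term of \eqref{eq:order} that joins two different circles, say a lift of $\alpha_{12}$. Consider bands on $P$ with boundary lengths $\lambda$. Give a leaf starting on $\widetilde C$ the sign $\varepsilon=-1$, $0$ or $1$ according as it is parallel to an earlier term, to the reference, or to a later term. Integrating the transverse measure defines a non-decreasing \emph{coordinate} $x\colon\widetilde C\to\RR$. We normalise it so that the leaves of the three signs occupy respectively
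\begin{equation}\label{eq:origin}
(-\infty,-w_{12}/2],\qquad[-w_{12}/2,\,w_{12}/2],\qquad[w_{12}/2,+\infty).
\end{equation}
This makes sense also when $w_{12}=0$. The point $x=0$ is the foot of the combinatorial seam of \cite[Section~2.5]{ABCGLW}.

Suppose that a reference has been chosen on every boundary line of $\widetilde P$. Adding up the weights along \eqref{eq:order} and using Lemma~\ref{lem:pants} gives the following rule for crossing a pair of pants.
\begin{itemize}
\item[(P)] The leaves parallel to a given lift of $\alpha_{jk}$ match two coordinate intervals of length $w_{jk}$ by an orientation-reversing isometry. The endpoints of these intervals depend only on $\lambda$, are continuous in $\lambda$, and lie in the $\QQ$-span of $\lambda_1,\lambda_2,\lambda_3$.
\end{itemize}

\subsection{Cutting: lengths and twists}\label{sec:cut}

A \emph{seamed pants decomposition} consists of a multicurve $\gamma=\gamma_1\cup\dots\cup\gamma_d$ cutting $\Sigma$ into pairs of pants, and a system $\mathcal S$ of curves and arcs which meets each pair of pants in three disjoint arcs of types $\alpha_{12},\alpha_{13},\alpha_{23}$.

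By a \emph{line} we mean a lift to $\widetilde\Sigma$ of a component of $\gamma$ or of $\de\Sigma$. The lifts of $\gamma$ cut $\widetilde\Sigma$ into universal covers of pairs of pants, arranged in a tree. Choose a point of $\mathcal S$ on each component of $\gamma\cup\de\Sigma$, and a lift of that point on each line. The lift of $\mathcal S$ through this point provides a reference on each side of the line (on its only side, for a boundary line).

Let $\GG\in\Tc(L)$. By removing innermost bigons we can make its bands \emph{taut}: their leaves are transverse to $\gamma$ and meet the pairs of pants in essential arcs. A lifted leaf then never backtracks in the tree, so it crosses exactly the lines that separate its two boundary lines, once each. As $\GG$ fills, every $\gamma_i$ is crossed. Section~\ref{sec:pants} therefore provides one coordinate on each boundary line, and two coordinates $x',x''$ on each lift of $\gamma_i$. These two integrate the same measure in opposite directions, so their sum is constant.

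\begin{defn}\label{def:FN}
The \emph{length} $\ell_i$ is the total transverse measure of $\gamma_i$. The \emph{twist} $\tau_i$ is the constant
\begin{equation}\label{eq:twist}
\tau_i=x'+x''.
\end{equation}
\end{defn}

Thus $\tau_i$ is the signed distance between the feet of the two seams selected by $\mathcal S$, as in \cite{ABCGLW}, where the two summands are called twisting numbers. By deck invariance it does not depend on the lift.

\begin{lem}\label{lem:linear}
Each $\ell_i$ and each $\tau_i$ has the form $\sum_\alpha c_\alpha w_\alpha$, where $c_\alpha$ depends only on the isotopy class $\alpha$. Hence $\Phi$ is independent of the choice of taut bands, and is continuous.
\end{lem}

\begin{proof}
For $\ell_i$, the coefficient is the number of lifts of $\gamma_i$ separating the two boundary lines of a lift of $\alpha$. For $\tau_i$, integrate against the transverse measure along a lift of $\gamma_i$:
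\[
2\tau_i=\int(\sgn x'+\sgn x'')=\int(\varepsilon'+\varepsilon'').
\]
The first equality follows from \eqref{eq:twist}, and the second from the symmetry of the middle interval in \eqref{eq:origin}. Both integrands have compact support. The last integral is therefore a finite sum over lifted bands, each contributing its width times $\varepsilon'+\varepsilon''$. These signs are determined by the lines that the band meets, hence by its two boundary lines. Continuity follows because the cells are locally finite.
\end{proof}

\subsection{Gluing: the inverse map}

Let $(\ell,\tau)\in\RR_+^d\times\RR^d$ be arbitrary. Put on each pair of pants the system of Lemma~\ref{lem:pants}, with one band for each arc. The complement consists of two hexagons or one octagon. Widen the bands until each of these regions shrinks to a star, formed by three or four \emph{ribs} joining a \emph{singular point} to $\de P$. The coordinates are now homeomorphisms from the lines onto $\RR$.

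On a lift of $\gamma_i$, both $x'$ and $\tau_i-x''$ turn the generating deck transformation into translation by $\ell_i$. We make them equal by an equivariant isotopy in a collar on one side. The result is a measured foliation $\FF(\ell,\tau)$ of $\Sigma$, transverse to $\gamma$ and $\de\Sigma$, which satisfies (P) and \eqref{eq:twist}.

By convention, leaves stop at singular points. A \emph{saddle connection} is a leaf with both ends singular. Let $\Gamma(\ell,\tau)$ be the finite graph whose vertices are the singular points and whose edges are the saddle connections. The foliation is taut in the following sense.
\begin{itemize}
\item[(T)] A path in $\widetilde\Sigma$ that follows leaves without backtracking, possibly through singular points, meets each line at most once.
\end{itemize}
Indeed, such a path crosses a pair of pants along a leaf of a band or along two ribs. Two adjacent ribs form a side of a band. Two opposite ribs occur only for a system such as $\{\alpha_{12},\alpha_{13}\}$, where they form $\alpha_{11}$ or $\alpha_{23}$. All these arcs are essential, so the path does not backtrack in the tree.

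\begin{lem}\label{lem:bands}
Apart from finitely many, the leaves of $\FF(\ell,\tau)$ that start on $\de\Sigma$ form finitely many bands. They define a weighted arc system $\Psi(\ell,\tau)$ with boundary lengths $L$.
\end{lem}

\begin{proof}
Let $Z\subset\de\Sigma$ be the set of points whose leaf ends at a singular point. It has at most one point for each rib, and it meets every boundary component. Let $I$ be a component of $\de\Sigma\setminus Z$. The leaves from $I$ meet no rib, so they travel together, and each time they cross $\gamma$ they do so along an interval of length $|I|$.

A point of $\gamma$ is crossed by these leaves at most once in each direction, because a leaf can be traced back to $\de\Sigma$ in only one way. Hence there are at most $2\sum_i\ell_i/|I|$ crossings, after which the leaves reach $\de\Sigma$ along an interval $I'$. By symmetry $I'$ is a component of $\de\Sigma\setminus Z$. We have $I'\neq I$, since otherwise the leaf from the midpoint of $I$ would end at its own starting point. So the components of $\de\Sigma\setminus Z$ are joined in pairs by bands, which are essential by (T).
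\end{proof}

\begin{prop}\label{prop:image}
We have $\Psi\circ\Phi=\mathrm{id}$, and the following are equivalent:
\begin{itemize}
\item[\textup{(a)}] $(\ell,\tau)$ lies in the image of $\Phi$;
\item[\textup{(b)}] $\Psi(\ell,\tau)$ fills;
\item[\textup{(c)}] $\Gamma(\ell,\tau)$ is a forest.
\end{itemize}
\end{prop}

\begin{proof}
Let $(\ell,\tau)=\Phi(\GG)$. The leaves of the taut bands of $\GG$ and the leaves of $\FF(\ell,\tau)$ obey the same rules (P) and \eqref{eq:twist}. Two leaves, one of each kind, that start at the same coordinate of a boundary line therefore end on the same boundary line, and so are homotopic. Thus $\Psi(\ell,\tau)=\GG$, and (a) implies (b).

\smallskip

Assume (b). The middle leaves of the bands cut $\Sigma$ into discs. Each lifted disc is relatively compact, so it meets finitely many lines. By (T), it contains no infinite non-backtracking path along leaves. Hence $\Gamma$ has no cycle, which is (c), and no leaf is closed or infinite. The bands of Lemma~\ref{lem:bands} therefore contain all leaves except the finitely many that end at a singular point. They are taut, and computing $\Phi$ with them returns $(\ell,\tau)$. This is (a).

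\smallskip

Assume (c). Let $N$ be a regular neighbourhood of the union of $\de\Sigma$ and the middle leaves, and let $c$ be a component of $\de N\setminus\de\Sigma$. It runs alternately along a middle leaf and along a segment of $\de\Sigma$ containing one point of $Z$. Sliding it away from the middle leaves turns it into a loop made of sides of bands.

A side begins and ends with a leaf joining $Z$ to a singular point, and in between it runs in $\Gamma$. Consecutive sides of the loop share such a leaf and traverse it in opposite directions. So $c$ is homotopic to a loop in the forest $\Gamma$, and it bounds a disc. Every component of $N$ meets $\de\Sigma$, so this disc lies outside $N$. Thus all components of $\Sigma\setminus N$ are discs, which is (b).
\end{proof}

\subsection{The image of the coordinates}

\begin{proof}[Proof of Theorem~\ref{thm:A1}]
The map $\Phi$ is continuous by Lemma~\ref{lem:linear} and injective by Proposition~\ref{prop:image}.

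\smallskip

\textsc{Openness.} Let $(\ell,\tau)=\Phi(\GG)$, where $\GG=\sum w_\alpha\alpha$ has $m$ arcs, and let $0<\delta<\min w_\alpha$. Represent each $\alpha$ by one taut band, lift this band, and choose a closed coordinate interval $J_\alpha$ of length $w_\alpha-\delta$ in the interior of one of its ends. The leaves from $J_\alpha$ meet finitely many lines, always in the interior of the intervals of (P). This amounts to finitely many strict inequalities between continuous functions of $(\ell,\tau)$.

For $(\ell',\tau')$ near $(\ell,\tau)$, the leaves of $\FF(\ell',\tau')$ from $J_\alpha$ therefore meet the same lines as before. So $\Psi(\ell',\tau')$ gives each arc $\alpha$ of $\GG$ a weight at least $w_\alpha-\delta$. In particular it fills, and $(\ell',\tau')$ lies in the image. Since the total weight is always $\frac12\sum_jL_j$, its distance from $\GG$ is at most $2m\delta$. Hence the image is open and the inverse map is continuous.

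\smallskip

\textsc{Full measure.} Let $\Lambda$ be the $\QQ$-span of the $L_j$ and the $\ell_i$. A lifted saddle connection crosses lifts of $\gamma_{i_1},\dots,\gamma_{i_r}$, where $r\geq1$ because every rib reaches the boundary of its pair of pants. Let $y_s$ and $z_s$ be the coordinates of the $s$-th crossing point on the incoming and outgoing sides. By (P), the numbers $y_1$, $z_s+y_{s+1}$ and $z_r$ lie in $\Lambda$. By \eqref{eq:twist},
\begin{equation}\label{eq:relation}
\tau_{i_1}+\dots+\tau_{i_r}=\sum_{s=1}^r(y_s+z_s)\in\Lambda .
\end{equation}
So outside countably many affine hyperplanes there is no saddle connection, and (c) holds. The complement of the image has measure zero, and the image is dense.

\smallskip

\textsc{One twist.} Let $(\ell,\tau)$ be in the image, and let $\tau'$ differ from $\tau$ only in the $i$-th entry. Suppose that $\tau'_i$ lies outside the countable set $\Lambda+\sum_{k\neq i}\QQ\tau_k$. By \eqref{eq:relation}, no saddle connection of $\FF(\ell,\tau')$ crosses $\gamma_i$. Saddle connections that avoid $\gamma_i$ do not depend on the $i$-th twist. Hence $\Gamma(\ell,\tau')$ is a subgraph of the forest $\Gamma(\ell,\tau)$, and $(\ell,\tau')$ lies in the image.
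\end{proof}

\section{The symplectic form in coordinates}\label{sec:form}

Fix any cell, and represent each of its arcs by one taut band. We keep the bands in place and vary their widths. The lengths, the twists and the coordinates of the sides of the bands are then linear functions of the widths.

\subsection{Words and Kontsevich's form}

For a word $u=(u_1,\dots,u_N)$ of functions on the cell, let $\bar u$ be the reversed word and put
\[
|u|=\sum_ju_j,\qquad [u]=\sum_{j<k}\dd u_j\wedge\dd u_k .
\]
Directly from the definition,
\begin{equation}\label{eq:rules}
[\bar u]=-[u],\qquad [uv]=[u]+[v]+\dd|u|\wedge\dd|v| .
\end{equation}

\begin{defn}[\cite{Kon92}]
Let $u^{(j)}$ be the word of widths read once around $\de_j\Sigma$, that is, the word of edge lengths around the $j$-th face. \emph{Kontsevich's form} is $\oK=\frac12\sum_{j=1}^n[u^{(j)}]$.
\end{defn}

Let $C$ be a boundary circle of one of the pairs of pants, of length $\lambda$, and let $x$ be the coordinate on a lift of $C$. Start from a side of a band, at coordinate $a$, and let $u$ be the word of widths read along the period $a\leq x\leq a+\lambda$. Define
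\begin{equation}\label{eq:Omega}
\Omega_C=[u]+2\,\dd a\wedge\dd\lambda .
\end{equation}
This does not depend on the starting point. Indeed, moving the first letter $u_1$ to the end of the word adds $-2\,\dd u_1\wedge\dd\lambda$ to $[u]$ by \eqref{eq:rules}, and it adds $u_1$ to $a$.

\subsection{Proof of the combinatorial Wolpert formula}

\begin{proof}[Proof of Theorem~\ref{thm:A2}]
We compute $\sum_C\Omega_C$ in two ways.

\smallskip

\textsc{The boundary of $\Sigma$.} Since $\dd L_j=0$,
\begin{equation}\label{eq:boundary}
\sum_{j=1}^n\Omega_{\de_j\Sigma}=2\oK .
\end{equation}

\textsc{A pants curve.} Let $\gamma_i',\gamma_i''$ be the two sides of $\gamma_i$. Take a period which starts at $x'=a$ and reads $u$. By \eqref{eq:twist}, seen from the other side it starts at $x''=\tau_i-a-\ell_i$ and reads $\bar u$. Therefore
\begin{equation}\label{eq:curve}
\Omega_{\gamma_i'}+\Omega_{\gamma_i''}
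=[u]+[\bar u]+2\,\dd(\tau_i-\ell_i)\wedge\dd\ell_i
=-2\,\dd\ell_i\wedge\dd\tau_i .
\end{equation}

\textsc{A pair of pants.} Group the pieces of bands in $P$ into parallel families, one for each class $\alpha_{jk}$. On $\de_1P$, labelled so that the reference is $\alpha_{12}$, start at $a=-w_{12}/2$. By \eqref{eq:order} and \eqref{eq:origin}, the word is a concatenation $U_1U_2U_3U_4$ of possibly empty ends of families, with total widths $w_{12},w_{11},w_{13},w_{11}$. The palindrome $(w_{11},w_{13},w_{11})$ has zero bracket, so \eqref{eq:rules} gives
\[
[U_1U_2U_3U_4]
=\sum_{k=1}^4[U_k]+[(w_{12},w_{11},w_{13},w_{11})]
=\sum_{k=1}^4[U_k]+\dd w_{12}\wedge\dd\lambda_1 .
\]
The last term cancels $2\,\dd a\wedge\dd\lambda_1$. Thus $\Omega_{\de_1P}$ is the sum of the brackets of the ends of families on $\de_1P$, and the same holds on the other two circles. As $P$ is oriented, the two ends of each family are read in opposite orders, and their brackets cancel. Hence
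\begin{equation}\label{eq:pants}
\sum_{C\subset\de P}\Omega_C=0 .
\end{equation}

Every circle $C$ is either a component of $\de\Sigma$ or a side of some $\gamma_i$. Summing \eqref{eq:pants} over the pairs of pants and using \eqref{eq:boundary} and \eqref{eq:curve}, we obtain
\[
0=2\oK-2\sum_{i=1}^d\dd\ell_i\wedge\dd\tau_i . \qedhere
\]
\end{proof}

\begin{ex}
On a one-holed torus, let the face of a trivalent graph read $(a,b,c,a,b,c)$. Since $a+b+c$ is constant, $\oK=[(a,b,c)]=\dd c\wedge\dd a$. Let $\gamma$ cross the bands $a$ and $c$ once each, so that $\ell=a+c$. From the foot of the seam joining the two sides of $\gamma$, both sides read $(a,c)$. Hence $\tau\in a+\frac{\ell}{2}\ZZ$, according to the choice of $\mathcal S$, and $\dd\ell\wedge\dd\tau=\dd c\wedge\dd a$.
\end{ex}

\begin{rem}
The condition $\dd L=0$ was used only in \eqref{eq:boundary}. When the perimeters are allowed to vary, the same proof gives, on every cell of $\Tc$,
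\[
\frac12\sum_{j=1}^n[u^{(j)}]+\sum_{j=1}^n\dd a_j\wedge\dd L_j=\sum_{i=1}^d\dd\ell_i\wedge\dd\tau_i ,
\]
where $a_j$ is the coordinate at which one starts to read the $j$-th face.
\end{rem}

\end{document}
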